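\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}

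\begin{document}
\title[Annihilator varieties and restrictions]{Annihilator varieties and restrictions of unitary representations of $\mathrm{GL}(n)$ to algebraic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of $\GL(n,\R)$ or $\GL(n,\C)$, and let $H$ be any real algebraic subgroup. Our first result is that $\pi|_H$ is a finite sum of irreducible representations if and only if $H$ has an open orbit on the annihilator variety of $\pi$.

Our second result is that for a parabolic subgroup, and more generally for the unit group of a split subalgebra, the same condition is equivalent to the irreducibility of $\pi|_H$. The case of the stabilizer of a line is Kirillov's conjecture.

Both follow from a criterion for an induced representation of a real algebraic group to have finite length. We also show that an open orbit implies irreducibility over $p$-adic fields.
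\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible unitary representation usually breaks into infinitely many pieces when it is restricted to a subgroup. The best known exception concerns $G_n=\GL(n,F)$, where $F=\R$ or $\C$. By Kirillov's conjecture, proved in \cite{Sah,Bar}, every $\pi\in\widehat{G_n}$ stays irreducible on the mirabolic subgroup. The theory of adduced representations rests on this fact.

Gourevitch and Sahi \cite{GS} showed that the shape of this restriction is determined by the annihilator variety of $\pi$, which is the closure of a nilpotent orbit $\cO(\pi)$. They also observed that the mirabolic subgroup has an open orbit on every nilpotent orbit. We show that the existence of an open orbit decides the question for every algebraic subgroup.

\begin{introtheorem}\label{thm:A}
Let $\pi\in\widehat{G_n}$ and let $H\subset G_n$ be a real algebraic subgroup. Then $\pi|_H$ is a finite direct sum of irreducible representations if and only if $H_\C$ has an open orbit on $\cO(\pi)$.
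\end{introtheorem}

The sum can have several terms, as $\mathrm{SL}(2,\R)\subset\GL(2,\R)$ shows. Call a finite-dimensional $F$-algebra \emph{split} if its quotient by the radical is a product of matrix algebras over $F$, and call its group of units a \emph{split group}. Parabolic subgroups of $G_n$ are split groups.

\begin{introtheorem}\label{thm:B}
Let $\pi\in\widehat{G_n}$ and let $H$ be the group of units of a split subalgebra of $\operatorname{Mat}_n(F)$. If $H_\C$ has an open orbit on $\cO(\pi)$ then $\pi|_H$ is irreducible. Otherwise it has infinite length.
\end{introtheorem}

Thus the parabolic subgroups on which $\pi$ stays irreducible depend only on the partition of $\pi$. They are those $P$ for which the centralizer of a nilpotent matrix of that Jordan type has an open orbit on $G_n/P$. For example, a Speh complementary series representation of $\GL(4m,\R)$ is irreducible on the stabilizer of an $a$-dimensional subspace exactly when $a\ne2m$ (Lemma \ref{lem:castling}).

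\subsection{Notation}
Algebraic groups are linear, defined over $\R$, and denoted by the same letters as their groups of real points. We regard $G_n$ as a real group also when $F=\C$. For such a group $H$ we write $H^u$ for the unipotent radical, $H_\C$ for the complexification and $\h$ for the complexified Lie algebra. For $\xi\in\h^*$, the number $\dim H\xi$ is the dimension of the coadjoint $H_\C$-orbit. When $\xi$ is defined on a larger Lie algebra, $\dim H\xi$ refers to $\xi|_\h$. Real functionals on $\mathfrak{gl}(n,F)$ are identified with matrices by the form $\operatorname{Re}\tr(xy)$. Subalgebras of associative algebras contain $1$.

Representations of groups are unitary and induction is normalized. A representation has \emph{finite length} if it is a finite sum of irreducibles, that is, if its commutant is finite-dimensional.

Let $G$ be a product of groups $G_{n_i}$ and let $\sigma\in\widehat G$. The annihilator variety of $\sigma$ is the zero set in $\g^*$ of the symbols of the annihilator of $\sigma^\infty$ in $U(\g)$. It is the closure of one nilpotent orbit $\cO(\sigma)$. For $G=G_n$ the real points of $\cO(\sigma)$ are the matrices of one Jordan type, the \emph{partition of $\sigma$}.

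\subsection{Induced representations}
We prove Theorems \ref{thm:A} and \ref{thm:B} by an induction that requires a more general statement.

\begin{definition}
A \emph{datum} for an algebraic group $H$ is a quadruple $D=(S,\alpha,\sigma,\psi)$. Here $S\subset H$ is an algebraic subgroup, $\alpha\colon S\to G=\prod G_{n_i}$ and $\psi\colon S\to\R$ are algebraic homomorphisms, and $\sigma\in\widehat G$. Writing $\psi$ also for its differential, put
\begin{align*}
I(D)&=\Ind_S^H\bigl(e^{i\psi}\otimes(\sigma\circ\alpha)\bigr),\\
Z(D)&=\{(\xi,x)\in\h^*\times\cO(\sigma):\ \xi|_\fs=\psi+\alpha^*x\}.
\end{align*}
The \emph{size} of $D$ is $\dim G$. We call $D$ \emph{open} if $S_\C$ has an open orbit on the irreducible variety $Z(D)$.

We call $D$ \emph{split} if $H$ is the group of units of a finite-dimensional $F$-algebra, $S$ is the group of units of a split subalgebra, and every component $S\to G_{n_i}$ of $\alpha$ with $n_i\geq2$ comes from a homomorphism of $F$-algebras.
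\end{definition}

\begin{introtheorem}\label{thm:C}
The representation $I(D)$ has finite length if and only if $D$ is open. If $D$ is open and split then $I(D)$ is irreducible.
\end{introtheorem}

Theorems \ref{thm:A} and \ref{thm:B} are the case where $S=H$, $\psi=0$ and $\alpha$ is an inclusion. Theorem \ref{thm:C} also covers restrictions of tensor products. For trivial $G$ and $\psi$ it says that $L^2(H/S)$ has finite length exactly when $H_\C$ has an open orbit on $T^*(H_\C/S_\C)$.

\subsection{Results over other local fields}
Over a non-Archimedean field, the partition of $\pi$ is the sequence of depths of its iterated highest derivatives. It also describes the wave front set of $\pi$; see \cite{MW} and \cite[Theorem B]{GS}.

\begin{introtheorem}\label{thm:D}
Let $F$ be a non-Archimedean local field of characteristic zero, let $\pi$ be an irreducible unitary representation of $\GL(n,F)$, and let $H$ be the group of units of a split subalgebra of $\operatorname{Mat}_n(F)$. If $H$ has an open orbit on the nilpotent orbit given by the partition of $\pi$, then $\pi|_H$ is irreducible.
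\end{introtheorem}

We do not prove the converse of Theorem \ref{thm:D}. Nor do we prove the analog of Theorem \ref{thm:A} for other reductive groups, since we use the classification of $\widehat{G_n}$.

\subsection{Earlier works}
Kirillov's conjecture was proved by Bernstein \cite{Ber} for $p$-adic fields, by Sahi \cite{Sah} for $\C$ and by Baruch \cite{Bar} for $\R$. We use it as an input, together with the main theorem of \cite{GS}.

The connection between irreducibility on a parabolic subgroup and open orbits on a coadjoint orbit goes back at least to Wolf \cite{Wol}. Representations of low rank stay irreducible on suitable maximal parabolic subgroups, by work of Howe, Li and Scaramuzzi \cite{How,Li,Sca}. The question of which other representations do so is raised in \cite{He}.

For discrete series, a conjecture of Duflo describes restrictions to algebraic subgroups through the moment map. Versions of it were proved for the mirabolic subgroup by Liu and Yu \cite{LY} and by Zhang \cite{Zha}, and for parabolic subgroups of $\mathrm{Spin}(N,1)$ in \cite{LOY}.

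For reductive subgroups, irreducible restrictions are studied by Kobayashi \cite{Kob}, and criteria for bounded multiplicities and discrete decomposability are given by Kitagawa \cite{Kit1,Kit2}. Lemma \ref{lem:reductive}, which treats reductive subgroups, belongs to that circle of ideas. The substance of the present paper is the non-reductive case.

Several of our methods have known sources. The reduction along the unipotent radical follows Duflo \cite{Duf}. Venkatesh \cite{Ven} combined the unitary classification with Mackey theory to study restrictions for $p$-adic $\GL(n)$. The Euclidean algorithm in \S\ref{sec:max} is the one that computes the index of a parabolic subalgebra, see \cite{DK}. Lemma \ref{lem:fubini} is in the spirit of the regularized unipotent integrals and transitions between models in \cite{GGS,LM}. Lemma \ref{lem:castling} uses castling transforms \cite{SK}.

\subsection{Structure of the paper}
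Section \ref{sec:prel} collects preliminaries, including the case of reductive subgroups.

In section \ref{sec:proof} we prove Theorem \ref{thm:C}, assuming a statement about maximal parabolic subgroups. We simplify a datum step by step, keeping track of the image of its moment map, until the unipotent radical acts through a Heisenberg group.

In section \ref{sec:max} we treat maximal parabolic subgroups. Mackey theory reduces the restriction to the stabilizer of an $a$-dimensional subspace to a representation of a smaller group. We show that the same representation arises from the stabilizer of a subspace of codimension $r$, where $r$ is the remainder of $n$ modulo $a$. This allows an induction on $a$, which starts with Kirillov's conjecture.

In section \ref{sec:padic} we prove Theorem \ref{thm:D}.

\section{Preliminaries}\label{sec:prel}

\subsection{Unitary representations of $G_n$}

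\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{Vog}, \cite[\S\S4, 5]{GS})} Parabolic induction to $G_n$ takes irreducible unitary representations to irreducible ones. If $\pi\in\widehat{G_n}$ is not induced in this way from a proper Levi subgroup, its partition is $k^m$ with $k\in\{1,2,4\}$. Also, $\cO(\pi)=0$ only for characters.
\item \textup{(\cite[Theorem 7.1.1]{CM}, \cite{BB})} Let $Q$ be a parabolic subgroup of a reductive group $G$, and let $\cO'$ be a nilpotent orbit of its Levi quotient. A dense subset of $\cO'+\mathfrak q^\perp$ lies in one nilpotent orbit, of dimension $\dim\cO'+2\dim G/Q$. If $G=G_n$ and $\cO'=\cO(\sigma)$, this orbit is $\cO(\Ind_Q^G\sigma)$.
\item \textup{(\cite{Sah,Bar}, \cite[Theorem A and \S5]{GS})} Let $\pi\in\widehat{G_n}$ have partition $(d,\lambda_2,\lambda_3,\dots)$. Its restriction to the stabilizer of a line is irreducible, and is induced from the subgroup
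\[
(F^\times N_d\times G_{n-d})\ltimes\Hom(F^{n-d},F^d).
\]
Here $F^\times$ acts by a character, the upper unitriangular group $N_d\subset G_d$ acts by a nondegenerate character, the last factor acts trivially, and $G_{n-d}$ acts by an irreducible representation $A\pi$ with partition $(\lambda_2,\lambda_3,\dots)$.
\end{enumerate}
\end{theorem}

The references state (3) for hyperplanes. The automorphism $\theta(g)=(g^t)^{-1}$ interchanges lines and hyperplanes and preserves partitions.

\subsection{Mackey theory}
We refer to \cite{Mac,Duf}. Orbits of real algebraic actions are locally closed, so Mackey's subgroup theorem and his normal subgroup analysis apply.

Let $V\subset H$ be an abelian unipotent normal subgroup and let $\chi\in\fv^*$ be real. For a representation $\rho$ of $H$, the part of $\rho$ whose $V$-spectrum lies on the orbit $H\chi$ is induced from a unique representation of $H_\chi$ in which $V$ acts by $e^{i\chi}$. We call the latter the \emph{fiber of $\rho$ at $\chi$}. It has the same commutant as that part of $\rho$.

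If $\xi\in\h^*$ and $\xi|_\fv=\chi$, then $V_\C\xi=\xi+\h_\chi^\perp$. Hence
\begin{equation}\label{eq:dim}
\dim H\xi=2\dim H/H_\chi+\dim H_\chi\xi .
\end{equation}

\subsection{Split groups}

\begin{lemma}\label{lem:split}
Let a split group $S$ act algebraically by affine maps on a real affine space, so that the stabilizers of real points are the unit groups of $F$-subalgebras. Suppose that $S_\C$ has an open orbit. Then the real points of this orbit form one $S$-orbit, and their stabilizers are split.
\end{lemma}

\begin{proof}
The first claim holds because unit groups have trivial first Galois cohomology. The second is automatic for $F=\C$, so let $F=\R$.

Let $T$ be a maximal torus in the stabilizer of a complex point of the open orbit. After conjugation, $T$ lies in a split maximal torus of $S$, and so it is defined and split over $\R$. Its fixed points form an affine subspace defined over $\R$. This subspace meets the open orbit, and hence meets it in a real point. The stabilizer of that point has the split maximal torus $T$, so the corresponding algebra is split.
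\end{proof}

\subsection{Reductive groups}
In this subsection groups may be replaced by finite covers. An element of the dual of a reductive Lie algebra is \emph{nilpotent} if all homogeneous invariants of positive degree vanish on it.

\begin{lemma}\label{lem:parabolic}
Let $S$ be an algebraic subgroup of a reductive group $R$. If $\fs^\perp\subset\fr^*$ consists of nilpotent elements then $\fs$ is a parabolic subalgebra.
\end{lemma}

\begin{proof}
We work with connected complex groups. Let $B$ be a Borel subgroup. If $S\cap B$ does not map onto $B/B^u$, some $\xi\in\fs^\perp$ vanishes on the nilradical of $\mathfrak b$ but not on $\mathfrak b$. Such a $\xi$ is not nilpotent. So $S\cap B$ contains a maximal torus of $R$ for every $B$.

Fix a maximal torus $T\subset S$. Every $S$-orbit on the flag variety then contains one of the finitely many $T$-fixed points, so some orbit is open. Thus $\fs+\mathfrak b=\fr$ for some $B\supset T$. Being $T$-stable, $\fs$ contains the opposite Borel subalgebra.
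\end{proof}

\begin{lemma}\label{lem:induced}
Let $S\subset R$ be as above and let $\rho\ne0$ be a representation of $S$. Then $\Ind_S^R\rho$ has finite length if and only if $\fs$ is parabolic, $\rho$ is trivial on $S^u$, and $\rho$ has finite length.
\end{lemma}

\begin{proof}
Parabolic induction preserves finite length \cite{Wal}, and so does passing to or from a subgroup of finite index. This proves sufficiency.

Conversely, suppose $\Ind_S^R\rho$ has finite length. Then so does $\rho$. Differentiating sections at the identity pairs the smooth vectors of $\Ind_S^R\rho$ with $\mathcal M=U(\fr)\otimes_{U(\fs)}E$, where $E$ is a twist of $\bar\rho^\infty$ by a positive character. Compactly supported smooth sections have arbitrary finite jets transversal to $S$, so the pairing has no kernel in $\mathcal M$. Hence every central element of $U(\fr)$ satisfies a monic polynomial equation on $\mathcal M$.

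The degree filtration on $\mathcal M$ has associated graded space $\operatorname{Sym}(\fr/\fs)\otimes E$. Taking leading terms in these equations shows that all homogeneous invariants of positive degree vanish on $\fs^\perp$. By Lemma \ref{lem:parabolic}, $\fs$ is parabolic.

Now take dual bases $X_i$ of $\fs^u$ and $Y_i$ of $\fr/\fs$. The Casimir element raises the filtration by one, with leading term $2\sum Y_i\otimes X_i$. This operator must be nilpotent. So every real element of $\fs^u$ acts nilpotently on $E$. It is also skew-symmetric, and therefore acts by zero.
\end{proof}

\begin{lemma}\label{lem:reductive}
Let $H\subset G$ be reductive groups with $G_\C$ connected, and let $\pi\in\widehat G$ have annihilator variety $\overline\cO$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\pi|_H$ has finite length.
\item $\C[\overline\cO]^\h=\C$.
\item $H_\C$ has an open orbit on $\cO$.
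\end{enumerate}
In this case the open orbit projects onto a nilpotent orbit in $\h^*$ of dimension $\dim\cO$.
\end{lemma}

\begin{proof}
We may assume $H$ is connected and choose maximal compact subgroups $K_H\subset K$. Let $E$ be the Harish-Chandra module of $\pi$ and let $\mathcal A=U(\g)/\operatorname{Ann}E$. Since $\h$ acts semisimply on $U(\g)$, the finitely generated algebra $\operatorname{gr}(\mathcal A^\h)$ maps onto the domain $\C[\overline\cO]^\h$ with nilpotent kernel. So (b) is equivalent to $\dim\mathcal A^\h<\infty$.

Assume (a). The $K_H$-isotypic subspaces are finite-dimensional and $E$ is dense, so $E$ is the space of all $K_H$-finite vectors. It is therefore an $(\h,K_H)$-module of finite length, and $\mathcal A^\h\subset\operatorname{End}_\h E$ is finite-dimensional. Thus (a) implies (b). Clearly (c) implies (b).

Assume (b), and let $\mu\colon\overline\cO\to\h^*$ be the projection. Its image consists of nilpotent elements. Suppose $\mu(x)=0$. Differentiating along the orbit of $x$, we see that the projection of $\g\cdot x$ also consists of nilpotent elements. This projection is $\h_x^\perp$, so $\h_x$ is parabolic. The orbit $H_\C x$ is then complete, hence a point. A nonzero $\h$-fixed point is separated from $0$ by an invariant linear function, so $x=0$. Thus $\mu^{-1}(0)=\{0\}$, and the homogeneous map $\mu$ is finite.

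The kernel of $d\mu$ at $x\in\cO$ is the symplectic orthogonal of $\h\cdot x$. This gives (c) and the last assertion. Finiteness of $\mu$ also shows that $\mathcal A$, and hence $E$, is finitely generated over $U(\h)$. The center of $U(\h)$ acts through the finite-dimensional algebra $\mathcal A^\h$. So $E$ is an $(\h,K_H)$-module of finite length \cite{Wal}. It is unitary and consists of analytic vectors, which gives (a).
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:proof}

For a datum $D$ let $\Lambda(D)$ be the image of $Z(D)$ in $\h^*$, and put
\[
d(D)=2\dim H/S+\dim\cO(\sigma),\qquad M(D)=\overline{H_\C\Lambda(D)}.
\]
We call $(d(D),M(D))$ the \emph{type} of $D$.

The variety $X(D)=H_\C\times_{S_\C}Z(D)$ is a symplectic reduction of $T^*H_\C\times\cO(\sigma)$. It has dimension $d(D)$, and the image of its moment map is $H_\C\Lambda(D)$. An orbit in a Hamiltonian variety is open exactly when its moment image has the dimension of the variety. Hence \emph{$D$ is open if and only if $M(D)$ contains an orbit of dimension $d(D)$}. Such an orbit is dense in $M(D)$ and meets $\Lambda(D)$. In particular, openness depends only on the type.

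We say that $D$ is \emph{diffuse} if it is not open and $I(D)$ has infinite length. We say that $D$ \emph{reduces to} $D_1,\dots,D_l$ if these data have the same type as $D$ and $I(D)\simeq\bigoplus I(D_i)$.

The proof uses four statements. They are proved in the subsections below, and the third also requires \S\ref{sec:max}.

\begin{lemma}\label{lem:restrict}
Let $D$ be a datum for $H$, with $H_\C$ connected. Let $\beta\colon H'\to H$ be an algebraic homomorphism and let $M'=\overline{\beta^*M(D)}$. For $h\in H$, let $D_h$ be the datum for $H'$ obtained by conjugating $D$ by $h$ and pulling back to $\beta^{-1}(hSh^{-1})$.

Then $I(D)\circ\beta$ is the direct integral of the $I(D_h)$ over $H'\backslash H/S$, and $\Lambda(D_h)\supset\beta^*(h\Lambda(D))$. Moreover, one of the following holds.
\begin{enumerate}
\item $I(D)\circ\beta$ has infinite length, and $M'$ contains no orbit of dimension $d(D)$.
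\item $I(D)\circ\beta$ is a finite sum of representations $I(D_h)$ with $D_h$ of type $(d(D),M')$. If $D$ and $H'$ are split and $\beta$ comes from a homomorphism of algebras, there is one summand and its datum is split.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fourier}
Let $V\subset H$ be a unipotent normal subgroup with $\alpha(S\cap V)=1$ and $[V,V]\subset\ker\psi\subset S$. Let
\[
\mathfrak A=\{\eta\in\fv^*:\eta=\psi\text{ on }\fs\cap\fv\}.
\]
For real $\eta\in\mathfrak A$ let $D_\eta$ be the datum with subgroup $S_\eta V$, representation $\sigma$, and homomorphisms $sv\mapsto\alpha(s)$ and $sv\mapsto\psi(s)+\eta(\log v)$.

Then $I(D)$ is the direct integral of the $I(D_\eta)$ over $S\backslash\mathfrak A(\R)$, and $\Lambda(D_\eta)$ contains every $\xi\in\Lambda(D)$ with $\xi|_\fv=\eta$. Either $D$ is diffuse or it reduces to finitely many $D_\eta$. If $D$ is open and split and $V=1+\mathcal I$ for an ideal $\mathcal I$, then $D$ reduces to a single split $D_\eta$.
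\end{lemma}

\begin{proposition}\label{prop:size}
Suppose that $\alpha(S)$ lies in a proper parabolic subgroup of $G$. Then $D$ is diffuse or reduces to data of smaller size. If $D$ is open and split, it reduces to a single split datum of smaller size.
\end{proposition}

A \emph{scalar subgroup} for $D$ is a unipotent normal subgroup $N_0$ of $H$ such that $N_0\subset\ker\alpha$ and $\psi|_{N_0}$ is $H_\C$-invariant. The trivial group is an example. An \emph{enlargement} of $N_0$ is a unipotent normal subgroup $V\supsetneq N_0$ of $H$ with $[V,V]\subset N_0\cap\ker\psi$. When proving the assertion about split data, we allow only groups $N_0$ and $V$ of the form $1+\mathcal I$, with $\mathcal I$ an ideal.

\begin{lemma}\label{lem:last}
Theorem \ref{thm:C} holds for $D$ if $\alpha(S^u)=1$ and $D$ has a scalar subgroup with no enlargement.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:C}]
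We prove Theorem \ref{thm:C} and Proposition \ref{prop:size} together, by induction on the size. The proof of the proposition uses the two statements only for smaller sizes, so we may apply it to $D$. For a fixed size we choose a scalar subgroup $N_0$ and use induction on $\dim H/N_0$.

If $\alpha(S^u)\ne1$, then in some factor of $G$ the fixed vectors of $\alpha(S^u)$ form a proper nonzero $S$-stable subspace. We conclude by Proposition \ref{prop:size}.

So let $\alpha(S^u)=1$. By Lemma \ref{lem:last} we may assume that $N_0$ has an enlargement $V$. By Lemma \ref{lem:fourier} it suffices to treat a datum $D_\eta$. We may regard $D_\eta$ as a datum for $H_\eta$. This changes neither the commutant, by Mackey theory for $V/[V,V]$, nor openness, by \eqref{eq:dim}. In the split case $H_\eta$ is again the unit group of an algebra. For $H_\eta$ the subgroup $V$ is scalar, and $\dim H_\eta/V<\dim H/N_0$.
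\end{proof}

\subsection{Proof of Lemma \ref{lem:restrict}}
The direct integral is Mackey's subgroup theorem, and the inclusion follows from the definitions. Regard $X(D)$ as an irreducible Hamiltonian $H'_\C$-variety over $H_\C/S_\C$. Its moment image is dense in $M'$.

If $H'_\C$ has no open orbit on $H_\C/S_\C$, it has none on $X(D)$. By Rosenlicht's theorem there is a nonconstant real $H'$-invariant rational function on $H/S$. Multiplication by bounded functions of it gives an infinite-dimensional commutant. This is case (1).

If there is an open orbit, its points in $H/S$ have full measure and form finitely many $H'$-orbits. For $hS$ in one of them, $X(D_h)$ is the dense open part of $X(D)$ lying over the open orbit. This is case (2). For the split assertion, apply Lemma \ref{lem:split} to the action of $H'\times S$ on the algebra of $H$ by left and right multiplication. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}
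The group $[V,V]$ acts trivially on $I(D)$, and $\Lambda(D)$ vanishes on its Lie algebra. So for all but the last assertion we may assume that $V$ is abelian.

The Fourier transform along $V/(S\cap V)$ realizes $\Ind_S^{SV}(e^{i\psi}\otimes(\sigma\circ\alpha))$ on $L^2(\mathfrak A(\R))\otimes\sigma$. Here $V$ acts at the point $\eta$ by $e^{i\eta}$. The group $S$ acts by its natural unitary action on the first factor, tensored with $e^{i\psi}(\sigma\circ\alpha)$. Decomposing $\mathfrak A(\R)$ into orbits gives the direct integral. The inclusion is clear.

The map $Z(D)\to\mathfrak A$ is surjective and equivariant. If $S_\C$ has no open orbit on $\mathfrak A$, then $D$ is not open, and Rosenlicht's theorem shows as before that $D$ is diffuse.

Otherwise the integral is a finite sum over points $\eta$ of the open orbit. For these, $\dim S/S_\eta=\dim V/(S\cap V)$, so $d(D_\eta)=d(D)$. Also $S_\C\Lambda(D_\eta)$ contains a dense subset of $\Lambda(D)$. Conversely, let $(\xi,x)\in Z(D_\eta)$. Then $\xi|_\fs-\psi-\alpha^*x$ vanishes on $\fs_\eta$, and conjugation by $V_\C$ changes $\xi|_\fs$ by an arbitrary functional vanishing on $\fs_\eta$. So $\xi\in V_\C\Lambda(D)$. Hence $M(D_\eta)=M(D)$.

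In the split case, $S_\eta$ is the unit group of the subalgebra defined by $\eta(sy)=\eta(ys)$ for all $y\in\mathcal I$. So Lemma \ref{lem:split} applies to $\mathfrak A$. The group $S_\eta V$ is the unit group of the sum of that subalgebra and the nilpotent ideal $\mathcal I$. The algebra homomorphisms in $\alpha$ extend by zero on $\mathcal I$. Thus $D_\eta$ is split. \qed

\subsection{Proof of Proposition \ref{prop:size}}
Write $G=G_n\times G'$, $\sigma=\pi\otimes\sigma'$ and $\alpha=(\beta,\alpha')$, where $\beta(S)$ lies in a maximal parabolic subgroup $P\subset G_n$. Put $\cO=\cO(\pi)$. We prove the following in \S\ref{sec:max}.

\begin{proposition}\label{prop:max}
Assume Theorem \ref{thm:C} and Proposition \ref{prop:size} for sizes less than $\dim G_n$. Let $\pi\in\widehat{G_n}$ have partition $k^m$ with $k\in\{1,2,4\}$, and let $P$ be a maximal parabolic subgroup.

If $P_\C$ has an open orbit on $\cO$, then $\pi|_P\simeq I(D_0)$ for a split datum $D_0$ of size less than $\dim G_n$ and of type $(\dim\cO,\overline{\cO|_\fp})$. Otherwise $\pi|_P$ has infinite length.
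\end{proposition}

If $\pi$ is induced from a proper Levi subgroup, then by Theorem \ref{thm:known}(2) we have $\pi=I(D_0)$ for a split datum $D_0$ for $G_n$, of smaller size and of type $(\dim\cO,\overline\cO)$. If not, Proposition \ref{prop:max} applies by Theorem \ref{thm:known}(1). Together with Lemma \ref{lem:restrict}, this leaves two possibilities.

In the first, $\pi\circ\beta$ has infinite length and $S_\C$ has no open orbit on $\cO$. Since $Z(D)$ maps onto $\cO$, the datum $D$ is diffuse.

In the second, $\pi\circ\beta=\bigoplus I(D_i)$, where the $D_i=(S_i,\alpha_i,\sigma_i,\psi_i)$ are data for $S$ of size less than $\dim G_n$ and of type $(\dim\cO,\overline{\beta^*\cO})$. Consider the data
\[
D_i'=(S_i,(\alpha_i,\alpha'),\sigma_i\otimes\sigma',\psi_i+\psi)
\]
for $H$. Then $I(D)=\bigoplus I(D_i')$ and $d(D'_i)=d(D)$. Moreover,
\[
\Lambda(D_i')=\{\xi\in\h^*:\ \xi|_\fs\in\psi+\alpha'^*\cO(\sigma')+\Lambda(D_i)\}.
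\]
Thus $S_\C\Lambda(D'_i)$ and $\Lambda(D)$ have the same closure, and $M(D_i')=M(D)$. The split assertion follows from that of Lemma \ref{lem:restrict}. \qed

\subsection{Proof of Lemma \ref{lem:last}}
Write $H=R\ltimes N$ with $N=H^u$. Put $K_0=N_0\cap\ker\psi$, $W=N/N_0$ and $\bar S=SN/N\subset R$.

\smallskip\noindent\emph{Step 1: either $W=0$, or $N/K_0$ is a Heisenberg group with center $N_0/K_0$.}
Let $\bar\n\supset\fz$ be the real Lie algebras of $N/K_0$ and $N_0/K_0$, so that $\dim\fz\leq1$. Since there is no enlargement, every characteristic abelian ideal of $\bar\n$ lies in $\fz$. Suppose $\bar\n\neq\fz$. Then $\fz$ is the center of $\bar\n$. The second term $\n_2$ of the upper central series also has center $\fz$, so it is a Heisenberg algebra. Consequently $\bar\n=\n_2+\mathfrak c$, where $\mathfrak c$ is the centralizer of $\n_2$. The ideal $\mathfrak c/\fz$ meets the center $\n_2/\fz$ of $\bar\n/\fz$ trivially, so it is zero. Hence $\bar\n=\n_2$.

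In the split case we must argue with ideals. Let $N=1+\mathcal N$ and $N_0=1+\mathcal J$. By invariance, $\psi([x,y])=0$ whenever $x\in\mathcal J$. We use the identity
\[
[x,yz]=[xy,z]+[zx,y].
\]
If $\mathcal I/\mathcal J$ is a minimal ideal, it is annihilated by $\mathcal N$ on both sides, and the identity gives $\psi([\mathcal I,\mathcal N^2])=0$. If $\mathcal N^2\not\subset\mathcal J$, a minimal ideal inside $(\mathcal N^2+\mathcal J)/\mathcal J$ would thus give an enlargement. So $\mathcal N^2\subset\mathcal J$. The same identity now shows that the kernel of the form $\psi([x,y])$ on $W=\mathcal N/\mathcal J$ is an ideal. It must be zero.

\smallskip\noindent\emph{Step 2: removing the Heisenberg group.}
Let $J(W)=\mathrm{Sp}(W)\ltimes\mathrm{Heis}(W)$, with $J(0)=\R$. By Step 1 there is a homomorphism $j\colon H\to J(W)$ that induces the quotient map $N\to W$ and equals $\psi$ on $N_0$. Let $\omega$ be the oscillator representation of $J(W)$, and $\mu$ the corresponding moment map on $W_\C$. We pass to metaplectic covers, and ignore characters of finite order, since neither affects finite length.

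The image $Y$ of $S\cap N$ in $W$ is isotropic. Put $W'=Y^\perp/Y$, and define $\omega'$ and $\mu'$ accordingly. The group $j(S)$ normalizes the lift $j(S\cap N\cap\ker\psi)$ of $Y$, and the normalizer of this lift maps naturally onto $J(W')$. We obtain $j'\colon S\to J(W')$. Let $j_0(s)$ be the product of $j'(s)$ and the central element $-\psi(s)$. Both $j_0$ and $\alpha$ are trivial on $S\cap N$, so
\[
\rho'=(\bar\omega'\circ j_0)\otimes(\sigma\circ\alpha)
\]
is a representation of $\bar S$.

Let $N'\subset N$ be the preimage of $Y^\perp$. The Weyl transform identifies $\Ind_S^{SN'}e^{i\psi}$ with $(\omega'\circ j')\otimes(\bar\omega'\circ j_0)$, where $N'$ acts on the first factor only. The mixed model of the oscillator representation gives $\Ind_{SN'}^{SN}(\omega'\circ j')=\omega\circ j$; see \cite{LV}. Therefore
\begin{equation}\label{eq:weil}
I(D)\simeq(\omega\circ j)\otimes\Ind_{\bar S}^R\rho'.
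\end{equation}
Since $N$ acts irreducibly on the first factor, $I(D)$ has the same commutant as the second.

The homomorphism $j_0$ takes a Levi subgroup of $S$ into a conjugate of $\mathrm{Sp}(W')$. If $W'\ne0$, then on this group $\omega'$ is a sum of two irreducible representations whose annihilator variety is $W'_\C/\{\pm1\}$. By Lemmas \ref{lem:induced} and \ref{lem:reductive}, $I(D)$ has finite length if and only if
\begin{equation}\label{eq:star}
\bar\fs\text{ is parabolic},\quad j_0(S^u)=1,\quad S_\C\text{ has an open orbit on }W'_\C\times\cO(\sigma).
\end{equation}

\smallskip\noindent\emph{Step 3: $D$ is open if and only if \eqref{eq:star} holds.}
For $(\xi,x)\in Z(D)$ we can write $\xi=j^*\mu(w)+\xi'$, uniquely and equivariantly, with $w\in W_\C$ and $\xi'\in\fr^*=\n^\perp$. On $\fs\cap\n$, the equation defining $Z(D)$ says that $w$ lies in a certain coset of $Y_\C^\perp$. Let $w'\in W'_\C$ be the class of $w$ modulo $Y_\C$. The rest of the equation reads
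\[
\xi'|_{\bar\fs}=\nu(w',x):=\alpha^*x-j_0^*\mu'(w').
\]

Suppose $D$ is open. The third condition in \eqref{eq:star} follows at once. Every invariant polynomial in $\xi'$ is constant on $Z(D)$, and hence on each coset $\xi'+\bar\fs^\perp$ that occurs. Taking leading terms shows that $\bar\fs^\perp$ consists of nilpotent elements, so $\bar\fs$ is parabolic. Constancy of a nondegenerate invariant quadratic form on these cosets then shows that $\nu(w',x)$ vanishes on $\bar\fs^u$. Since $\mu'(W'_\C)$ spans the dual of the Lie algebra of $J(W')$, we get $j_0(S^u)=1$.

Conversely, assume \eqref{eq:star}. By Lemma \ref{lem:reductive}, a generic value of $\nu$ lies in a nilpotent orbit of the Levi quotient of $\bar S$, of dimension $\dim W'+\dim\cO(\sigma)$. By Theorem \ref{thm:known}(2), a generic $\xi$ satisfies
\[
\dim H\xi=\dim W+\dim R\xi'=\dim W+\dim W'+\dim\cO(\sigma)+2\dim R/\bar S.
\]
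This equals $d(D)$, because $\dim W+\dim W'=2\dim W/Y$. So $D$ is open.

\smallskip\noindent\emph{Step 4: irreducibility.}
Let $D$ be open and split. The split group $\bar S$ is parabolic in $R$, so $R$ is a product of groups $G_l$. A simple sub-bimodule of $W$ is then a space of matrices on which $R$ acts either through two different factors or by conjugation through one. In both cases it has no nonzero invariant alternating $F$-bilinear form, and would give an enlargement. Hence $W=0$. By \eqref{eq:star}, the homomorphism $j_0\colon S\to\R$ is trivial. So $I(D)$ is a character twist of $\Ind_{\bar S}^R(\sigma\circ\alpha)$.

By \eqref{eq:star}, all $S$-invariant polynomials on $\cO(\sigma)$ are constant. Consider a factor $\sigma_i$ of $\sigma$ that is not a character. The real points $x_i$ of its orbit span the traceless matrices. The image of the algebra homomorphism $\alpha_i$ is split and semisimple. If it were proper, it would commute with a nonscalar matrix $e$, and $\tr(ex_i)$ would be a nonconstant invariant. So $\alpha_i$ is the projection onto one factor of the Levi quotient of $\bar S$. Two such indices $i,i'$ cannot correspond to the same factor, since then $\tr(x_ix_{i'})$ would be a nonconstant invariant.

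Thus $\sigma\circ\alpha$ is irreducible, and $I(D)$ is irreducible by Theorem \ref{thm:known}(1). \qed

\section{Restriction to maximal parabolic subgroups}\label{sec:max}

In this section we prove Proposition \ref{prop:max}, under the inductive hypothesis stated there.

\begin{definition}
Let $H$ be the unit group of an $F$-algebra and let $\xi\in\h^*$ be real. A representation of $H$ is \emph{attached to $\xi$} if it is isomorphic to $I(D)$ for a split datum $D$ of size less than $\dim G_n$ with $\xi\in M(D)$ and $\dim H\xi=d(D)$.
\end{definition}

Such a datum is open, so the representation is irreducible. If $\xi$ is defined on a larger Lie algebra, we mean its restriction to $\h$.

\subsection{Chains}
A \emph{chain} is a sequence of algebraic groups $H_1\supset\dots\supset H_{t+1}=\Gamma$, together with abelian unipotent normal subgroups $V_j\subset H_j$ and real functionals $\chi_j\in\fv_j^*$ fixed by $H_{j+1}$, for $j\le t$. It is \emph{open} if every orbit $H_j\chi_j$ is open.

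For a representation $\rho_0$ of $H_1$, let $\rho_j$ be the fiber of $\rho_{j-1}$ at $\chi_j$, restricted to $H_{j+1}$. We call $\rho_t$ the \emph{fiber along the chain}. We call $\rho_0$ \emph{regular} if, for every $j$, the $V_j$-spectrum of $\rho_{j-1}$ is concentrated on $H_j\chi_j$.

Let $P=\Stab(A)$, where $A\subset F^n$ has dimension $a$. Let $f$ be a matrix such that the spaces $C_j=f^{j-1}A$, $1\leq j\leq q$, are independent and have dimension $a$. We identify them with $A$. Choose a complement $C_{q+1}$, of dimension $r=n-qa$, and let $\varphi\colon C_q\to C_{q+1}$ be the corresponding block of $f$. Write $C_{>j}$ for $\bigoplus_{i>j}C_i$, and so on. The \emph{standard chain} is
\begin{gather*}
V_j=1+\Hom(C_{>j},C_j),\qquad H_j=(G_a\times\GL(C_{>j}))\ltimes V_j,\qquad\chi_j=f|_{\fv_j}\quad(j\le q),\\
\Gamma=\{(g,g')\in G_a\times G_r:\ g'\varphi=\varphi g\}.
\end{gather*}
In $H_j$ the group $G_a$ acts diagonally on $C_1,\dots,C_j$. We have $H_1=P$, and the stabilizer of $\chi_j$ in $H_j$ is $H_{j+1}\ltimes V_j$. The group $U=V_1\cdots V_q$ consists of the block upper unitriangular matrices, and $f|_\fu$ defines a $\Gamma$-invariant unitary character $\psi_f$ of $U$.

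If $\rho$ is regular with fiber $\tau$, then
\begin{equation}\label{eq:ind}
\rho\simeq\Ind_{\Gamma U}^P(\tau\otimes\psi_f),
\end{equation}
and $\rho$ has the same commutant as $\tau$. By \eqref{eq:dim},
\begin{equation}\label{eq:chain}
\dim Pf=2\dim P/\Gamma U+\dim\Gamma f.
\end{equation}
Hence if $\tau$ is attached to $f$, so is $\rho$: extend the datum of $\tau$ across $U$ by $\psi_f$.

For a subspace $B\subset A$ we may intersect all the $H_j$ with $\Stab(B)$. This gives a chain from $P_B=P\cap\Stab(B)$ to $\Gamma_B$, for which \eqref{eq:ind} and \eqref{eq:chain} again hold. The orbits of the $\chi_j$ with $j<q$ do not change, because $\GL(C_{>j})$ is transitive on injective maps $C_j\to C_{>j}$. So if $\rho|_{P_B}$ is regular then $\rho$ is regular. If $\varphi=0$ the converse also holds, and the fiber of $\rho|_{P_B}$ is $\tau|_{\Gamma_B}$.

\subsection{Proof of Proposition \ref{prop:max}}
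We need five lemmas, whose proofs occupy the rest of this section.

\begin{lemma}\label{lem:attached}
Let $\rho$ be a representation of $H$ attached to $\xi$.
\begin{enumerate}
\item If $H'\subset H$ is the unit group of a split subalgebra and $\dim H'\xi=\dim H\xi$, then $\rho|_{H'}$ is attached to $\xi$.
\item Let $V=1+\mathcal I$, where $\mathcal I$ is an ideal of square zero, and let $\chi=\xi|_\fv$. The $V$-spectrum of $\rho$ is concentrated on $H\chi$, and the fiber at $\chi$ is attached to $\xi$.
\end{enumerate}
\end{lemma}

A line $\ell$ is \emph{generic} for a nilpotent matrix $\eta$ if it generates a Jordan block of the largest size. The centralizer of $\eta$ is transitive on such lines, so the $\Stab(\ell)$-orbit of $\eta$ is open in its conjugacy class.

\begin{lemma}\label{lem:recognize}
Let $R=\prod G_{n_i}$, let $\tau\in\widehat R$, and let $\eta=(\eta_i)$ be real and nilpotent. Suppose that $n_1\geq2$ and that the restriction of $\tau$ to the stabilizer in $R$ of a line generic for $\eta_1$ is attached to $\eta$. Then $\eta\in\cO(\tau)$.
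\end{lemma}

\begin{lemma}\label{lem:regular}
Suppose that the chain starting at $P_B$ is open. Let $D$ be a datum for $\Stab(B)$ such that $\sigma$ is a character and $M(D)$ contains the restriction of $f$. Then $I(D)|_{P_B}$ is regular.
\end{lemma}

\begin{lemma}\label{lem:fubini}
Let $U\subset G_n$ be a unipotent subgroup and $\psi_U$ a unitary character of $U$. Consider two open chains in $G_n$ with the same last group $\Gamma$. Suppose that for each of them the product map $V_1\times\dots\times V_t\to U$ is a diffeomorphism preserving Haar measure, and that $\psi_U|_{V_j}=e^{i\chi_j}$. Then every representation of $G_n$ has isomorphic fibers along the two chains.
\end{lemma}

\begin{lemma}\label{lem:castling}
The stabilizer of an $a$-dimensional subspace of $\C^{4m}$ has an open orbit on the nilpotent orbit with partition $4^m$ if and only if $a\ne2m$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:max}]
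Let $P=\Stab(A)$ and $a=\dim A$. Applying $\theta$ to both $G_n$ and the group $G$ of a datum preserves split data. So we may assume $a\leq n/2$, and we use induction on $a$.

Choose a real $f\in\cO$ in general position. Then $P_\C$ has an open orbit on $\cO$ if and only if $\dim Pf=\dim\cO$, and in that case we must show that $\pi|_P$ is attached to $f$.

If $a\leq m$, then $A$ generates a direct summand consisting of $a$ Jordan blocks. The centralizer of $f$ is transitive on such subspaces, so there is an open orbit. We use the standard chain with $q=k$ and $\varphi=0$. For $a=1$ the proposition is Theorem \ref{thm:known}(3).

If $a>m$, then $k=4$. Write $n=qa+r$ with $0\leq r<a$. The conditions
\[
\dim(A+fA+\dots+f^{j-1}A)=\min(ja,n)\quad\text{for all }j
\]
are open. They hold for a suitable nilpotent matrix with $a$ Jordan blocks whose sizes differ by at most one. That matrix lies in $\overline\cO$, since $k^m$ has at most $a$ parts. So the conditions hold for $f$, and we have a standard chain with $\varphi$ surjective.

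\smallskip\noindent\emph{Step 1: $a\geq2$, $\varphi=0$, and there is an open orbit.}
Here $\Gamma=G_a\times G_r$. Let $\eta$ be the restriction of $f$ to the Lie algebra of $\Gamma$.

We claim that $\eta$ is nilpotent. The open orbit is stable under dilations. For $c\neq0$, conjugating $cf$ by suitable scalars on the $C_j$ gives a $P_\C$-conjugate of $f$ with restrictions $f|_\fu$ and $c\eta$. Two conjugate functionals that both restrict to $f|_\fu$ are conjugate under $(\Gamma U)_\C$, and $U$ does not change their restriction to the Lie algebra of $\Gamma$. So $c\eta$ is conjugate to $\eta$, which proves the claim.

Choose a line $\ell\subset A$ generic for the first component of $\eta$. Then $\dim\Gamma_\ell f=\dim\Gamma f$, so $\dim P_\ell f=\dim\cO$ by \eqref{eq:chain}. By the case $a=1$ and Lemma \ref{lem:attached}(1), $\pi|_{P_\ell}$ is attached to $f$. Applying Lemma \ref{lem:attached} along the chain, we see that it is regular, with fiber attached to $\eta$.

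Thus $\pi|_P$ is regular, and its fiber $\tau$ is irreducible already on $\Gamma_\ell$. By Lemma \ref{lem:recognize}, $\eta\in\cO(\tau)$. So $\tau$ is attached to $f$ by means of the datum $(\Gamma,\mathrm{id},\tau,0)$, and hence so is $\pi|_P$.

This settles all $a\leq m$. For $a=m$ we have $\eta=0$, so $\tau$ is a character. From now on $a>m$.

\smallskip\noindent\emph{Step 2: $\pi|_P$ is regular.}
Choose $B\subset A$ of dimension $m$ in general position with respect to $\ker\varphi$. The chain starting at $P_B$ is then open. By Step 1, $\pi|_{\Stab(B)}$ satisfies the hypothesis of Lemma \ref{lem:regular}. So $\pi|_{P_B}$ is regular, and hence so is $\pi|_P$. Let $\tau$ be the fiber of $\pi|_P$.

\smallskip\noindent\emph{Step 3: $r=0$.}
By Step 1 it remains to show that if $\pi|_P$ has finite length then there is an open orbit. In that case $\tau$ is a representation of $\Gamma=G_a$ of finite length. By Theorem \ref{thm:known}(3) it has finite length on $\Gamma_\ell$, for a line $\ell\subset A$. Hence $\pi|_{P_\ell}$ has finite length.

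Apply Lemma \ref{lem:restrict} and Theorem \ref{thm:C} to the datum of $\pi|_{\Stab(\ell)}$, which has smaller size. We find that $(P_\ell)_\C$, and so $P_\C$, has an open orbit on $\cO$.

\smallskip\noindent\emph{Step 4: $r>0$.}
Now $a\ne2m$, so $\dim Pf=\dim\cO$ by Lemma \ref{lem:castling}. The standard chain runs through $U$ by block rows. We build a second chain that runs through it by block columns. Put
\[
H_1'=\Stab(C_{\leq q}),\qquad V_1'=1+\Hom(C_{q+1},C_{\leq q}).
\]
For $2\leq j\leq q$ and $i=q+2-j$ put
\[
V'_j=1+\Hom(C_i,C_{<i}),\qquad H'_j=(\GL(C_{<i})\times\Gamma)\ltimes V'_j,
\]
where $\Gamma$ acts on $C_{\geq i}$. Let $H'_{q+1}=\Gamma$ and $\chi'_j=f|_{\fv_j'}$.

All these groups $H_j'$ are split. Each $\chi'_j$ is given by a surjective linear map, so the chain is open. The stabilizer of $\chi_1'$ contains $H_2'$, and for $j\geq2$ the stabilizer of $\chi'_j$ is $H'_{j+1}\ltimes V'_j$. By \eqref{eq:dim} and \eqref{eq:chain},
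\[
\dim\cO\geq\dim H_1'f\geq2\dim V_1'+\dim H_2'f=2\dim U+\dim\Gamma f=\dim Pf=\dim\cO.
\]
So both inequalities are equalities.

The subspace $C_{\le q}$ has codimension $r<a$. By the first equality and the induction on $a$, $\pi|_{H_1'}$ is attached to $f$. The second equality allows us to apply Lemma \ref{lem:attached} all along the second chain. So the fiber of $\pi$ along that chain is attached to $f$. By Lemma \ref{lem:fubini} this fiber is $\tau$. By Step 2 and \eqref{eq:ind}, $\pi|_P$ is attached to $f$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:attached}}
Part (1) follows from Lemma \ref{lem:restrict}, since the hypothesis excludes its first alternative.

For (2), repeated use of Proposition \ref{prop:size} lets us assume that $\alpha(S^u)=1$. By Lemma \ref{lem:fourier} we may then assume that $V\subset\ker\alpha$. Put $\eta=\psi|_\fv$. Since $\xi$ is conjugate to a point of $\Lambda(D)$, the real functionals $\chi$ and $\eta$ are $H_\C$-conjugate. Their stabilizers are unit groups, so they are $H$-conjugate, and we may assume $\eta=\chi$.

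The $V$-spectrum now lies on $H\chi$, and the fiber is given by $D$, regarded as a datum for $H_\chi$. An element conjugating $\xi$ into $\Lambda(D)$ fixes $\chi$. So this fiber is attached to $\xi$, by \eqref{eq:dim}. \qed

\subsection{Proof of Lemma \ref{lem:recognize}}
Use induction on $\sum(n_i-1)$. Let $d$ be the size of the largest Jordan block of $\eta_1$. Consider the standard chain of $\eta_1$ and the given line, with $q=d$ and $\varphi=0$, multiplied by the other factors of $R$.

By Lemma \ref{lem:attached} the restriction of $\tau=\bigotimes\tau_i$ is regular for this chain. By Theorem \ref{thm:known}(3), the partition of $\tau_1$ consists of $d$ followed by the partition of $A\tau_1$. The fiber is the product of a character of $G_1$ with $A\tau_1\otimes\tau_2\otimes\cdots$. It is attached to the nilpotent element $\eta'$ obtained from $\eta$ by removing a Jordan block of size $d$.

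If all the remaining factors have rank at most one, we are done. Otherwise Lemma \ref{lem:attached}(1) lets us restrict to the stabilizer of a generic line in one of them. By induction $\eta'$ lies in the orbit of the fiber, and so $\eta\in\cO(\tau)$. \qed

\subsection{Proof of Lemma \ref{lem:regular}}
Write $H_j$ for the groups of the chain starting at $P_B$. Composing $\alpha$ with determinants, we may assume that $G$ is a torus, so that $\alpha$ is trivial on unipotent subgroups.

Call $\xi\in\h_j^*$ \emph{regular} if it is conjugate to a functional that restricts to $\chi_i$ on $\fv_i$ for all $i\geq j$. By descending induction on $j$, the regular functionals form a Zariski open set.

We claim that if $D'$ is a datum for $H_j$ with $G$ a torus, and $\Lambda(D')$ contains a regular functional, then $I(D')$ is regular for the rest of the chain. We use descending induction on $j$. Apply Lemma \ref{lem:fourier} to $V_j$. The affine space $\Lambda(D')$ maps onto $\mathfrak A$. So for almost every real $\eta\in\mathfrak A$, the set $\Lambda(D'_\eta)$ contains a regular functional.

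Such an $\eta$ is conjugate to $\chi_j$ over $\C$, and hence over $\R$, because the stabilizer is a unit group. After conjugation, the subgroup of $D'_\eta$ lies between $V_j$ and $H_{j+1}V_j$. Intersecting it with $H_{j+1}$ gives a datum for the fiber of $I(D'_\eta)$, and this datum satisfies the hypothesis for $j+1$. A direct integral of regular representations is regular, so the claim follows.

Finally, the restriction of $f$ to $\h_1$ is regular. So for almost every $h\in\Stab(B)$, some element of $h\Lambda(D)$ has regular restriction. Lemma \ref{lem:restrict} and the claim complete the proof. \qed

\subsection{Proof of Lemma \ref{lem:fubini}}
Let $\pi$ be a representation of $G_n$, and fix one of the chains. A smooth vector in an induced representation is a smooth section whose values are smooth vectors \cite[Theorem 5.1]{Pou}. So projection to the open orbit, followed by evaluation at $\chi_j$, gives a map $e_j\colon\rho_{j-1}^\infty\to\rho_j^\infty$. It is $H_{j+1}$-equivariant up to a positive character.

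The map $e_j$ takes dense $H_j$-stable subspaces to dense subspaces. Indeed, a vector orthogonal to the image is orthogonal to all values of all sections in the subspace. Thus $e=e_t\cdots e_1$ has dense image on $\pi^\infty$, and the fiber is the completion of $\pi^\infty$ with respect to
\[
\mathcal B(v,v')=\langle ev,ev'\rangle.
\]
The group $\Gamma$ acts on the completion by $\pi$, twisted by the unique positive character that makes the action unitary. It suffices to show that, suitably normalized, $\mathcal B$ is the same for both chains.

We first show that there are finitely many $k_i\in L^1(U)$ and $b_i,b_i'\in U(\g)$, independent of $\pi$, with
\begin{equation}\label{eq:L1}
\mathcal B(v,v')=\sum_i\int_Uk_i(u)\langle\pi(u)b_iv,b'_iv'\rangle\,du.
\end{equation}

Consider one step. For $w,w'\in\rho_{j-1}^\infty$, the spectral measure of the function $x\mapsto\langle xw,w'\rangle$ on $V_j$ has a smooth density $p_{w,w'}$ on the open orbit. We normalize $e_j$ so that $p_{w,w'}(\chi_j)=\langle e_jw,e_jw'\rangle$. For real $Y\in\h_j$, the Lie derivative of this density along $Y$ is, up to sign, $p_{Yw,w'}+p_{w,Yw'}$. These vector fields span the tangent spaces near $\chi_j$.

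For any $N$, the delta function at $\chi_j$ is a finite sum of derivatives of $C^N$ functions supported near $\chi_j$. Taking Fourier transforms of those functions gives
\[
\langle e_jw,e_jw'\rangle=\sum_i\int_{V_j}\kappa_i(x)\langle x\,c_iw,c_i'w'\rangle\,dx,\qquad\kappa_i(x)=O\bigl((1+|x|)^{-N}\bigr),
\]
where $c_i,c_i'\in U(\h_j)$ and $\kappa_i$ are independent of the representation.

Substitute these formulas into one another. Moving a differential operator from an earlier step past $x\in V_j$ produces polynomials in $x$, of degree bounded in terms of the order of that operator. We therefore fix the formulas for $j=1,2,\dots,t$ in turn, each time taking $N$ large compared with the orders already chosen. This gives \eqref{eq:L1}.

If $\pi$ is the regular representation and $v,v'\in C_c^\infty(G_n)$, all the matrix coefficients involved have compact support. Each density is then an ordinary Fourier transform, and
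\[
\mathcal B(v,v')=\int_U\langle\pi(u)v,v'\rangle\psi_U(u)^{-1}du
\]
for both chains.

Now fix $\phi,\phi'\in C_c^\infty(G_n)$. By \eqref{eq:L1} there is $\Phi\in L^1(G_n)$, independent of $\pi$, such that the difference of the two forms at $(\pi(\phi)v,\pi(\phi')v')$ equals $\langle\pi(\Phi)v,v'\rangle$. The case of the regular representation shows that $\Phi=0$. By the Dixmier--Malliavin theorem the vectors $\pi(\phi)v$ span $\pi^\infty$. So the two forms agree for every $\pi$. \qed

\subsection{Proof of Lemma \ref{lem:castling}}
Let $\mathcal R=\C[x]/(x^4)$. The centralizer of a nilpotent matrix of type $4^m$ is $\GL_m(\mathcal R)$, and we must decide when it has an open orbit on the $a$-dimensional subspaces of $\mathcal R^m$. For $a=2m$ the group and the Grassmannian both have dimension $4m^2$, and scalars act trivially. So there is no open orbit.

Call $(m,a)$ \emph{good} if $\GL_m(\mathcal R)\times\GL_a(\C)$ has an open orbit on
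\[
\Hom_\C(\C^a,\mathcal R^m)=\Hom_{\mathcal R}(\mathcal R^a,\mathcal R^m).
\]
For $a\leq4m$ this is the property in question. The pair is good if $a\leq m$ or $a\geq4m$. For $a\leq4m$, the automorphism $\theta$ shows that $(m,a)$ is good if and only if $(m,4m-a)$ is.

Let $a>m$. Surjections $\mathcal R^a\to\mathcal R^m$ modulo $\GL_m(\mathcal R)$ correspond to their kernels, the free summands of rank $a-m$. Dually, these correspond to surjections $(\mathcal R^a)^*\to\mathcal R^{a-m}$ modulo $\GL_{a-m}(\mathcal R)$. So $(m,a)$ is good if and only if $(a-m,a)$ is.

Now let $a\neq2m$. We may assume $m<a<2m$. Then $a-m<m$ and $a\ne2(a-m)$, so $(m,a)$ is good by induction on $m$. \qed

\section{The $p$-adic case}\label{sec:padic}

Let $F$ be a non-Archimedean local field of characteristic zero. We work with algebraic groups over $F$, replace $\C$ by an algebraic closure of $F$ in the geometric statements, and replace $t\mapsto e^{it}$ by a nontrivial character of $F$. We define $\cO(\pi)$ by the partition of $\pi$.

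\begin{proof}[Proof of Theorem \ref{thm:D}]
We follow the proof that $I(D)$ is irreducible for an open split datum $D$. Its representation-theoretic inputs are replaced as follows.

Theorem \ref{thm:known}(3), and the irreducibility of unitary parabolic induction, are proved in \cite{Ber}. The last claim of Theorem \ref{thm:known}(2) follows from the Leibniz rule for derivatives \cite{BZ}. By \cite{Tad}, a representation that is not unitarily induced from a proper Levi subgroup has a rectangular partition $k^m$, where $k$ is now arbitrary.

For open data, Proposition \ref{prop:max} is applied only when $P$ has an open orbit on $\cO$. So Step 3 of its proof and Lemma \ref{lem:castling} are not needed, and the value of $k$ plays no other role. In Lemma \ref{lem:last} we need only Step 1, the algebraic implication from openness to \eqref{eq:star}, and Step 4, where $W=0$. Thus Lemmas \ref{lem:induced} and \ref{lem:reductive} are not used.

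The remaining arguments use only algebraic geometry, Fourier transforms and Mackey theory, with the exception of the proof of Lemma \ref{lem:fubini}. That proof becomes simpler. Let $v,v'$ be fixed by a compact open subgroup $K$. Starting from the last step, each density is constant on a neighborhood of $\chi_j$ that depends only on $K$. So
\[
\mathcal B(v,v')=\int_Uk(u)\langle\pi(u)v,v'\rangle\,du,
\]
with $k\in C_c^\infty(U)$ depending only on $K$ and the chain. The regular representation shows that $1_K*k*1_K$ is the same for both chains. Hence the two forms agree for every $\pi$.
\end{proof}

\end{document}
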